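\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\res}{{\rm res}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\Exc}{\Delta_{\rm exc}}
\def\corr#1{\left\langle #1 \right\rangle}

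\begin{document}

\title[Conifold transition and quantum cohomology]
{Conifold transition and quantum cohomology:
a proof by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iritani and Xiao showed that, in a threefold conifold transition, the quantum
connection of the smoothing is a subquotient of the quantum connection of the
small resolution. Their proof rests on a formula of Li and Ruan, which comes
from relative Gromov-Witten theory and the degeneration formula. We give a
proof that needs neither. For a generic almost complex structure, a dimension
count shows that the relevant curves miss the nodes. The invariants of the
resolution and of the smoothing then count the same maps.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_\sing$ be a projective threefold whose singular points
$p_1,\dots,p_k$ are nodes. A \emph{conifold transition} is a diagram
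\[
X_\res \xrightarrow{\ \pi\ } X_\sing \xleftarrow{\ r\ } X_\sm
\]
in which $X_\res$ is a projective small resolution, $X_\sm$ is a projective
smoothing, and $r$ collapses the vanishing spheres. Write
$E_i=\pi^{-1}(p_i)$ for the exceptional curves, and $\Exc$ for the locus where
the exceptional Novikov variables are equal to one (see
\S\ref{subsec:transition}). The purpose of this paper is to give a short proof
of the following theorem of Iritani and Xiao
\cite[Theorems 1.1, 3.5 and Corollary 3.6]{IX}, which compares the small
quantum connections $\nabla^\res$ and $\nabla^\sm$.

\begin{theorem}[see Theorem \ref{thm:main} and Corollary \ref{cor:main}]
\label{thm:intro}
Define nilpotent endomorphisms of $H^*(X_\res)$ by
$N_i(w)=(w\cdot E_i)[E_i]$.
\begin{enumerate}
\item[(a)] There is a connection $\nabla'$, regular along $\Exc$, such that
\[
\nabla^\res=\nabla'+\frac1z\sum_{i=1}^k N_i\frac{dq^{E_i}}{1-q^{E_i}}.
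\]
\item[(b)] The subspaces $V=\bigcap_i\Ker N_i$ and
$W=V\cap\sum_i\Image N_i$ satisfy $V=\Image\pi^*$ and
$W=V\cap V^\perp=\pi^*(\Ker r^*)$.
\item[(c)] The restriction $\nabla'|_{\Exc}$ induces a flat connection with
fiber $V/W$. The map $r^*\circ(\pi^*)^{-1}$ is an isomorphism
$V/W\cong H^*(X_\sm)$. It carries this connection to $\nabla^\sm$, and the
product $\star|_{\Exc}$ to the quantum product of $X_\sm$.
\end{enumerate}
\end{theorem}

The substance of the theorem lies in two enumerative results, both quoted in
\cite{IX}. The main one is a formula of Li and Ruan \cite[Theorem B]{LR}
relating the Gromov-Witten invariants of $X_\res$ and $X_\sm$. To prove it,
they construct relative invariants, establish a gluing formula, and apply that
formula to a symplectic cut of each manifold. The later proofs by Liu-Yau
\cite{LY} and Lee-Lin-Wang \cite{LLW} follow the same plan with J.~Li's
degeneration formula \cite{JLi}. The other result is the multiple cover
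formula \cite{AM,Manin,Voisin}.

We prove both results in the form that the theorem requires, namely for
three-point invariants of genus zero. The argument has three steps.
\begin{itemize}
\item Passing through a node lowers the Chern number of the proper transform
of a curve in the blow-up of $X_\sing$. So for a generic almost complex
structure, the curves to be counted miss the nodes (Lemma \ref{lem:avoid}).
\item By Gromov compactness, the curves to be counted in $X_\res$ and in
$X_\sm$ lie in a compact piece common to both manifolds. We use the same
equation on this piece, and the two counts agree term by term
(Theorem \ref{thm:LR}).
\item The series $q/(1-q)$ comes from one associativity relation for a
quadric cone (\S\ref{sec:cone}).
\end{itemize}
No curves are glued, and there are no relative invariants or localization
formulas. The analysis we use is the analysis that enters the definition of the
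invariants.

Several of the ideas have precedents. The expectation that other curves stay
away from the exceptional ones underlies the treatment of Calabi-Yau flops by
Witten \cite{Witten} and Morrison \cite{Morrison}. Tian studied rational curves
under symplectic degeneration before Li and Ruan; see \cite{Tian} and the
account in \cite[\S1]{LR}. Our dimension count is an elementary counterpart of
the index calculation by which Li and Ruan discard terms of their gluing
formula. Wilson \cite{Wilson} used local changes of the almost complex
structure, together with Gromov compactness, to compute invariants of
exceptional classes. The idea of obtaining the multiple cover formula from
associativity is taken from Gathmann \cite{Gathmann}, who worked on a blow-up
of $\PP^3$. The formal deduction in \S\ref{subsec:proof} follows \cite{IX}.

The paper is organized as follows. Section \ref{sec:prelim} states the
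foundational facts that we use. Section \ref{sec:conifold} proves the formula
of Li and Ruan and then Theorem \ref{thm:intro}. One universal power series is
needed there, and it is read off from an example in Section \ref{sec:cone}.

\section{Preliminaries}
\label{sec:prelim}
Throughout, $H^*(X)$ is the even cohomology with complex coefficients and
$(\cdot,\cdot)$ is the Poincar\'e pairing. Curve classes lie in $H_2(X,\Z)$.
For $v\in H^*(X)$, we write $v\cdot d$ for the value of the degree two part of
$v$ on $d$. The word \emph{generic} means ``in a suitable residual set for the
$C^\infty$ topology''.

\subsection{Gromov-Witten invariants}
Let $(X,\omega)$ be a closed symplectic manifold of real dimension six. Such a
manifold is semipositive, so its invariants are signed counts of maps
\cite{RT,MS}. Let $J$ be an $\omega$-tame almost complex structure, and let
$\nu$ be a section over $S^2\times X$ of the bundle of $J$-antilinear maps
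$TS^2\to TX$. Let $f=(f_j\colon Z_j\to X)_{j=1,2,3}$ be smooth maps from closed
oriented manifolds. By a \emph{solution} for $(J,\nu,f)$ we mean a map
$u\colon S^2\to X$, together with points $y_j\in Z_j$, such that
\[
\bar\partial_Ju=\nu(\cdot,u),\qquad
\bigl(u(0),u(1),u(\infty)\bigr)=\bigl(f_1(y_1),f_2(y_2),f_3(y_3)\bigr).
\]
We use three standard facts. All stable maps have genus zero.

\smallskip\noindent
{\bf (T) Transversality}
\cite[Proposition 2.5.1, Theorem 3.1.6, Remark 3.2.3]{MS}.
Every non-constant $J$-holomorphic sphere covers a simple one. Let
$U\subset X$ be open, and let $J$ be generic among the tame structures that
agree with a given one outside $U$. Then, for all $A$ and $m\ge0$, the
unparametrized simple $J$-holomorphic spheres of class $A$ that meet $U$,
with $m$ marked points (not necessarily distinct), form a manifold of real
dimension $2c_1(X)\cdot A+2m$. Its evaluation map to $X^m$ is smooth.

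\smallskip\noindent
{\bf (G) Gromov compactness} \cite[Chapter 5]{MS}, \cite[\S3]{RT}.
Let $u_n$ be a sequence of maps in a fixed non-zero class. Suppose that they
are $J$-holomorphic stable maps, or that they solve
$\bar\partial_{J_n}u_n=\nu_n(\cdot,u_n)$ with $(J_n,\nu_n)\to(J,0)$. Then a
subsequence converges to a $J$-holomorphic stable map $u$. In particular, the
$C^0$ distance from $u_n$ to $u\circ\kappa_n$ tends to zero for some maps
$\kappa_n$ between the domains that preserve the fundamental class. Hence the
images converge in the Hausdorff metric, and the homology classes eventually
agree. This remains true after composing with a continuous map from a compact
set containing the images to a compact polyhedron.

\smallskip\noindent
{\bf (C) Counting} \cite{RT}.
Let $v_j$ be Poincar\'e dual to $f_{j*}[Z_j]$, and let $d\ne0$ satisfy
$\sum_j\deg v_j=6+2c_1(X)\cdot d$. If first $(J,\nu)$ and then $f$ are chosen
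generically, the solutions of class $d$ are non-degenerate and finite in
number. Each has a sign determined by the linearized problem along it, and the
sum of the signs is the three-point invariant $\corr{v_1,v_2,v_3}_d$. This
number is unchanged by deformations of $\omega$. If the degree condition
fails, the invariant is zero.

\smallskip
For projective $X$ these numbers agree with the invariants defined by the
virtual fundamental class \cite{LT,Siebert}; see also
\cite[Theorem 6.3]{Hirschi}. We use the unit axiom, the divisor equation and
associativity without further comment.

\subsection{Quantum cohomology and quantum connection}
Let $X$ be projective. Take a basis $d_1,\dots,d_b$ of
$H_2(X,\Z)/{\rm torsion}$ in which effective classes have non-negative
coordinates, and put $q^d=\prod_aq_a^{n_a}$ for $d=\sum_an_ad_a$. The small
quantum product and the quantum connection are given by
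\[
(v_1\star v_2,v_3)=\int_Xv_1v_2v_3+\sum_{d\ne0}\corr{v_1,v_2,v_3}_d\,q^d,
\qquad
\nabla_v=\partial_v+\frac1z(v\star).
\]
In the second formula $z\in\C^\times$ and $v\in H^2(X)$, and $\partial_v$ is
the logarithmic vector field with $\partial_vq^d=(v\cdot d)q^d$. The connection
is flat.

\section{Conifold transition and quantum cohomology}
\label{sec:conifold}

\subsection{Geometry of the transition}
Let $\cX\to\Delta$ be the smoothing family over a small closed disc
$\Delta\subset\PP^1$, with fibers $X_t$ and $X_0=X_\sing$. Embed $\cX$ in
$\PP^N\times\PP^1$ over $\Delta$, and let $\omega$ be the sum of the two
Fubini-Study forms. (Remark \ref{rem:family} covers families that are not
projective over $\Delta$.) We may take $X_\sm=X_t$ for any small $t>0$.

Put $P=\{p_1,\dots,p_k\}$, $X^\circ=X_\sing\setminus P$ and
$E=\bigcup_iE_i$. Each $E_i$ is a smooth rational curve with normal bundle
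$\cO(-1)^{\oplus2}$. By construction (see \cite{Clemens,STY}), $r$ is the
restriction of a deformation retraction
\[
r\colon\bigcup_{0\le t\le\epsilon}X_t\longrightarrow X_0
\]
for which $(r,t)\colon r^{-1}(X^\circ)\to X^\circ\times[0,\epsilon]$ is a
diffeomorphism. For $t>0$, the set $S=r^{-1}(P)\cap X_t$ is a disjoint union of
$3$-spheres. We use $\pi$ and $r$ to identify
\[
X_\res\setminus E\;=\;X^\circ\;=\;X_t\setminus S.
\]
Since $H_1(S)=H_2(S)=0$, the map $r_*$ identifies $H_2(X_\sm,\Z)$ with
$H_2(X_\sing,\Z)$. Similarly, $\pi_*$ is surjective on $H_2$, with kernel
generated by the $[E_i]$. The class $c=-c_1(K_{X_\sing})$ pulls back to
$c_1(X_\res)$ and to $c_1(X_\sm)$. Indeed this holds on $X^\circ$, and $E$ and
$S$ have real codimension at least three.

\begin{proposition}
\label{prop:classical}
Let $W=\sum_i\C[E_i]\subset H^4(X_\res)$ and $V=W^\perp$. Then $W\subset V$,
and $\pi^*$ is injective with image $V$. The map
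$\theta=r^*\circ(\pi^*)^{-1}\colon V\to H^*(X_\sm)$ is surjective with kernel
$W$, and it preserves the cup product and the pairing.
\end{proposition}
\begin{proof}
We have $W\subset V$ for degree reasons. For $j=2,4,6$ we have
$H^j(X_\sing)=H^j_c(X^\circ)$, and there are exact sequences
\begin{gather*}
0=H^{j-1}(E)\to H^j_c(X^\circ)\xrightarrow{\pi^*}H^j(X_\res)\to H^j(E),\\
H^j_c(X^\circ)\xrightarrow{r^*}H^j(X_\sm)\to H^j(S)=0.
\end{gather*}
So $\pi^*$ is injective with image $V$, and $r^*$ is surjective. Both maps
respect products and integration. Thus $\theta$ is a surjection onto a
non-degenerate space that preserves the pairing, and its kernel is therefore
$V\cap V^\perp=W$.
\end{proof}

\begin{remark}
\label{rem:family}
Only the fibers of $\cX$ need to be projective. Extend an embedding
$X_0\subset\PP^N$ to a map $\cX\to\PP^N$, holomorphically near $P$ and smoothly
elsewhere. After shrinking $\Delta$, this gives an embedding
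$\cX\subset\PP^N\times\PP^1$ that is holomorphic on $X_0$ and near $P$, and for
which $\omega$ tames the complex structure of every fiber. Taming forms make up
a convex set, so $\omega|_{X_t}$ gives the same invariants as a K\"ahler form.
We use nothing else about the embedding.
\end{remark}

\subsection{The formula of Li and Ruan}
The following is the three-point, genus-zero case of \cite[Theorem B]{LR}.

\begin{theorem}
\label{thm:LR}
Let $v_1,v_2,v_3\in V$ and $0\ne\beta\in H_2(X_\sm,\Z)$. Then
\[
\sum_{d:\,\pi_*d=\beta}\corr{v_1,v_2,v_3}^\res_d
=\corr{\theta v_1,\theta v_2,\theta v_3}^\sm_\beta,
\]
and only finitely many terms on the left are non-zero.
\end{theorem}

By linearity we may assume that $v_j$ is homogeneous, of degree $2k_j$. Every
term vanishes unless all $k_j\ge1$ and
\begin{equation}
\label{eq:dim}
\sum_{j=1}^3(k_j-1)=c\cdot\beta,
\end{equation}
so we assume this too. Then $v_j$ and $\theta v_j$ come from one class in
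$H^{2k_j}_c(X^\circ)\cong H_{6-2k_j}(X^\circ)$. By Thom's theorem \cite{Thom},
this group is spanned by classes of closed oriented manifolds. We may therefore
assume that a single smooth map $f_j\colon Z_j\to X^\circ$ represents both
$v_j$ in $X_\res$ and $\theta v_j$ in $X_\sm$.

Let $\rho\colon\tX\to X_\sing$ be the blow-up of $P$, with exceptional divisor
$D$. It is a smooth projective threefold. Since a node is a double point of a
hypersurface in $\C^4$, adjunction gives
\begin{equation}
\label{eq:discrepancy}
c_1(\tX)=\rho^*c-[D].
\end{equation}
Let $B\subset X_\sing$ be the part lying in small disjoint closed coordinate
balls of $\PP^N$ centered at the nodes. We make three choices.

First, choose an almost complex structure $J$ on $\tX$ that is standard on
$\rho^{-1}(B)$ and generic in the sense of (T), with
$U=\tX\setminus\rho^{-1}(B)$. It also defines almost complex structures on
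$X^\circ$ and on $X_\res$. We take $J$ so close to the standard structure that
these are tamed by $\omega$ and by a K\"ahler form of $X_\res$, respectively.

Second, perturb $f$ so that, for every $I\subset\{1,2,3\}$, the map
$\prod_{j\in I}f_j$ is transverse to all the evaluation maps to $\tX^I$ given
by (T). There are countably many of these, so Sard's theorem applies.

Third, extend $J|_{X^\circ}$ to an $\omega$-tame structure $\hJ$ on
$\PP^N\times\PP^1$ that is standard near $P$ and preserves the tangent spaces
of all the fibers $X_t$. To do so, extend $J$ to the vertical tangent bundle of
$\cX\setminus P$, add a tame structure on its $\omega$-orthogonal complement,
and extend the result to the ambient manifold. Each step is possible, with the
standard choice near $P$, because the tame complex structures on a symplectic
vector space form a contractible manifold. As $t\to0$, the structures
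$J_t=\hJ|_{X_t}$ converge to $J$ in $C^\infty$ on compact subsets of $X^\circ$.

For $0\le t\le\epsilon$, let $\cC_t$ be the set of $\hJ$-holomorphic stable
maps $u$ with image in $X_t$ such that $r\circ u$ has class $\beta$ and meets
each $f_j(Z_j)$.

\begin{lemma}
\label{lem:avoid}
No curve in $\cC_0$ passes through a node of $X_\sing$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_m$ be the non-constant components of a curve in $\cC_0$. Their
images cover the image of the curve. Since $\hJ$ is standard near $P$, each
$u_a^{-1}(P)$ is finite, and $u_a$ lifts to a $J$-holomorphic sphere in $\tX$.
Let $A_a$ be the class of the lift. The lift is holomorphic near $D$ and is not
contained in $D$. Hence $D\cdot A_a\ge0$, with equality only if $u_a$ misses
$P$. By the maximum principle $u_a$ is not contained in $B$, so the lift meets
$U$.

Write $\{1,2,3\}=I_1\sqcup\dots\sqcup I_m$, with empty parts allowed, so that
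$u_a$ meets $f_j(Z_j)$ for $j\in I_a$. The lift of $u_a$ covers a simple
sphere, of class $A_a'$ say. By our first two choices, this sphere gives a
point of a manifold of dimension
$2c_1(\tX)\cdot A_a'+2|I_a|-\sum_{j\in I_a}2k_j$. That dimension is therefore
non-negative. Since $A_a$ is a positive multiple of $A'_a$, we get
\[
0\le\sum_{j\in I_a}(k_j-1)\le c_1(\tX)\cdot A_a'\le c_1(\tX)\cdot A_a.
\]
Now sum over $a$. By \eqref{eq:dim} and \eqref{eq:discrepancy}, the result is
\[
c\cdot\beta\le c\cdot\beta-\sum_aD\cdot A_a.
\]
So $D\cdot A_a=0$ for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
\emph{Step 1: a common compact piece.}
By (G) applied in $\PP^N\times\PP^1$, every sequence in
$\cC=\bigcup_{0\le t\le\epsilon}\cC_t$ has a subsequence converging in $\cC$.
By Lemma \ref{lem:avoid}, we can thus decrease $\epsilon$ so that no curve in
$\cC$ meets the closed set $r^{-1}(P)$. By compactness again, the curves
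$r\circ u$ with $u\in\cC$ all lie in the interior of one compact submanifold
with boundary $M\subset X^\circ$, and they represent finitely many classes in
$H_2(M,\Z)$. We take $M$ large enough to contain the $f_j(Z_j)$ in its
interior. Let $\cD_0$ be the set of images of these classes in
$H_2(X_\res,\Z)$. Fix any finite set $\cD$ with
$\cD_0\subset\cD\subset\pi_*^{-1}(\beta)$.

\emph{Step 2: solutions stay in $M$.}
There is an open neighborhood $\cU$ of $(J,0,f)$, in the space of triples on
$X_\res$, for which every solution with class in $\cD$ lies in the interior of
$M$. If not, (G) would give a $J$-holomorphic stable map to $X_\res$ that has
class in $\cD$, meets each $f_j(Z_j)$, and leaves the interior of $M$.
Composing with $\pi$ and stabilizing would give an element of $\cC_0$ that
contradicts Step 1.

Now fix $t>0$ so small that $J_t|_M$ extends to a structure $J'$ on $X_\res$
with $(J',0,f)\in\cU$. By (G) on $X_t$ and Step 1, there is an open
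neighborhood $\cU_t$ of $(J_t,0,f)$, in the space of triples on $X_t$, with the
following property. Every solution of class $\beta$ lies in the interior of
$M$, and its class as a map to $X_\res$ belongs to $\cD_0$.

\emph{Step 3: the counts agree.}
Take a triple in $\cU$ and a triple in $\cU_t$ that have the same maps $f$ and
agree over $M$. One example is $(J',0,f)$ and $(J_t,0,f)$. By Step 2, the
solutions in $X_\res$ with class in $\cD$ are exactly the solutions in $X_t$ of
class $\beta$. Their linearizations are the same as well.

Both triples can be made generic at once. Indeed, the pairs consisting of a
datum $(J_1,\nu_1)$ on $X_\res$ and a datum $(J_2,\nu_2)$ on $X_t$ that agree
over $M$ form a completely metrizable space. Its two projections are open,
because a small change of a datum over $M$ extends to a small change over
either manifold. So the residual sets of (C) pull back to residual sets, and
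their intersection is dense. Choose a pair in this intersection close to our
example, and then perturb $f$ so that it is generic for both data. Then (C)
gives
\[
\sum_{d\in\cD}\corr{v_1,v_2,v_3}^\res_d
=\corr{\theta v_1,\theta v_2,\theta v_3}^\sm_\beta .
\]
This holds for $\cD=\cD_0$, and also for $\cD=\cD_0\cup\{d\}$ with any
$d\in\pi_*^{-1}(\beta)$. So the terms with $d\notin\cD_0$ vanish, and the
theorem follows.
\end{proof}

\subsection{Transition of quantum cohomology}
\label{subsec:transition}
We use the coordinates of \cite[\S3.3]{IX}. Thus the basis $d_1,\dots,d_b$ for
$X_\res$ is chosen so that $d_1,\dots,d_e$ span the same subspace as the
$[E_i]$, and
\[
\Exc=\{q_1=\dots=q_e=1\}.
\]
The classes $\pi_*d_{e+1},\dots,\pi_*d_b$ form a basis of
$H_2(X_\sm,\Z)/{\rm torsion}$. We take $q_{e+1},\dots,q_b$ as the Novikov
variables of $X_\sm$, so that $q^d|_{\Exc}=q^{\pi_*d}$. A series is called
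\emph{regular along} $\Exc$ if it lies in
$\C[q_1,\dots,q_e][\![q_{e+1},\dots,q_b]\!]$. Such a series can be restricted
to $\Exc$. Let $V$, $W$ and $\theta$ be as in Proposition
\ref{prop:classical}.

\begin{theorem}
\label{thm:main}
Let $N_i(w)=(w\cdot E_i)[E_i]$.
\begin{enumerate}
\item For every $v\in H^*(X_\res)$ we have
\[
(v\star)=R(v)+\sum_{i=1}^k(v\cdot E_i)\frac{q^{E_i}}{1-q^{E_i}}N_i,
\]
where $R(v)$ is regular along $\Exc$ and equals $(v\,\cup)$ at
$q_{e+1}=\dots=q_b=0$.
\item We have $N_iN_j=0$, $\bigcap_i\Ker N_i=V$ and $\sum_i\Image N_i=W$.
\item For $v,w\in V$, the product $v\star w$ is regular along $\Exc$, its
restriction to $\Exc$ has coefficients in $V$, and
$\theta\bigl((v\star w)|_{\Exc}\bigr)=\theta v\star\theta w$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
The connection
$\nabla'=\nabla^\res-z^{-1}\sum_iN_i\,dq^{E_i}/(1-q^{E_i})$ is regular along
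$\Exc$. Its restriction to $\Exc$ preserves $V$ and $W$, and $\theta$
identifies the induced connection on $V/W$ with the flat connection
$\nabla^\sm$.
\end{corollary}
\begin{proof}
By part (1), $\nabla'_v=\partial_v+z^{-1}R(v)$. The field $\partial_v$ is
tangent to $\Exc$ exactly when $v\in V\cap H^2(X_\res)$. In that case it
restricts to $\partial_{\theta v}$, and $R(v)=(v\star)$. Now apply part (3) and
the equality $W=\Ker\theta$.
\end{proof}

Together with Proposition \ref{prop:classical}, these two statements contain
Theorem \ref{thm:intro}.

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}
Part (2) is immediate, since $[E_i]\ne0$ on the projective variety $X_\res$.

For part (1), we group the terms of $(v_1\star v_2,v_3)$ according to
$\beta=\pi_*d$. A non-constant holomorphic stable map with $\beta=0$ covers one
of the $E_i$. The normal bundle $\cO(-1)^{\oplus2}$ is negative, so the covers
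of degree $n$ form a connected component $\overline M_{0,0}(\PP^1,n)$ of the
moduli space. This component has virtual dimension zero, and its obstruction
bundle depends only on the normal bundle. By the divisor equation,
\begin{equation}
\label{eq:F}
\sum_{d\ne0,\ \pi_*d=0}\corr{v_1,v_2,v_3}^\res_dq^d
=\sum_{i=1}^k(v_1\cdot E_i)(v_2\cdot E_i)(v_3\cdot E_i)\,F(q^{E_i}),
\end{equation}
where the power series $F$ is the same for all small resolutions. Lemma
\ref{lem:F} below uses only \eqref{eq:F} to show that $F(q)=q/(1-q)$. This
gives the polar term in part (1).

It remains to show that, for fixed $\beta\ne0$, only finitely many $d$
contribute. Take the $v_j$ homogeneous, so that any $v_j\notin V$ has degree
two. Let $h\in V$ be the pull-back of an ample class on $X_\sing$. Then
$h\cdot d>0$ for every effective $d$ with $\pi_*d\ne0$. If $v_1$ has degree
two, the divisor equation gives
\[
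\corr{v_1,v_2,v_3}^\res_d
=\frac{v_1\cdot d}{h\cdot d}\corr{h,v_2,v_3}^\res_d,
\]
and likewise for $v_2$ and $v_3$. So we may assume that all $v_j$ lie in $V$,
and finiteness follows from Theorem \ref{thm:LR}. Since $h\cdot d>0$, these
terms vanish at $q_{e+1}=\dots=q_b=0$. This proves part (1).

For part (3), let $v,w,x\in V$. Then $v\star w=R(v)w$ is regular along $\Exc$,
and \eqref{eq:F} contributes nothing to $(v\star w,x)$. Apply Proposition
\ref{prop:classical} to the classical term and Theorem \ref{thm:LR} to each
$\beta\ne0$. We obtain
\[
\bigl((v\star w)|_{\Exc},\,x\bigr)=(\theta v\star\theta w,\,\theta x).
\]
For $x\in W=\Ker\theta$ the right side is zero. Hence $(v\star w)|_{\Exc}$ has
coefficients in $W^\perp=V$. The left side can therefore be written as
$\bigl(\theta((v\star w)|_{\Exc}),\theta x\bigr)$. Since $\theta$ is
surjective, part (3) follows. \qed

\section{Example: the quadric cone}
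\label{sec:cone}
The series $F$ in \eqref{eq:F} is universal, so one example determines it.

\begin{lemma}
\label{lem:F}
We have $F(q)=q/(1-q)$.
\end{lemma}
\begin{proof}
The cone $\{x_0x_1=x_2x_3\}\subset\PP^4$ has one node and two families of
planes. Let $Y$ be the small resolution on which $[x_0:x_2]$ defines a
$\PP^2$-bundle $Y\to\PP^1$. We call the fibers the planes of the first family,
and we write $E$ for the exceptional curve. For $a=1,2$, let $D_a$ be the class
of the proper transform of a plane of the $a$th family. Let $\ell_a$ be the
class of a line in that plane missing the vertex. The hyperplane class is
$\xi=D_1+D_2$, and $c_1(Y)=3\xi$. We have
\[
D_a\cdot\ell_b=1-\delta_{ab},\qquad D_1\cdot E=1=-D_2\cdot E,\qquad
[E]=\ell_2-\ell_1.
\]
For degree reasons, only classes with $\xi\cdot d=0$ contribute to the product
of two divisors. Since $D_1^2=0$ and $D_1\xi=\ell_1$, formula \eqref{eq:F}
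gives
\[
D_1\star D_1=F(q^E)[E],\qquad D_1\star\xi=\ell_1.
\]

Next let $v\in H^2(Y)$ and $\gamma\in H^4(Y)$. Only classes with
$\xi\cdot d=1$ contribute to $(v\star\pt,\gamma)$. Fix a general point $x$, and
let $L$ be the line joining it to the vertex. A stable map through $x$ with
$\xi\cdot d=1$ projects onto a line in one of the two planes through $x$. The
preimage of $L$ in $Y$ is a curve, so a general $2$-cycle representing $\gamma$
misses it. The other lines through $x$ miss the vertex and have normal bundle
$\cO\oplus\cO(1)$. They are therefore unobstructed, even with the point
condition imposed, and they sweep out the complement of $L$ in each plane
exactly once. Hence
\[
(v\star\pt,\gamma)=\sum_{a=1,2}(v\cdot\ell_a)(D_a\cdot\gamma)\,q^{\ell_a}.
\]
The associativity relation
$(D_1\star D_1,\,\xi\star\pt)=(D_1\star\xi,\,D_1\star\pt)$ now reads
\[
F(q^E)\,(q^{\ell_1}-q^{\ell_2})=q^{\ell_2}.
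\]
Dividing by $q^{\ell_1}$ gives $F(q^E)(1-q^E)=q^E$.
\end{proof}

\end{document}
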